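\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}_p^\alpha}
\newcommand{\Fp}{F_\alpha^p}
\newcommand{\B}{B_\alpha}
\newcommand{\ddb}{\partial\overline{\partial}}

\title{Compactness in the Toeplitz algebra of the Fock space $F_\alpha^p$ via the Berezin transform on thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Isralowitz proved that an operator on $\Fp$, $1<p<\infty$, is compact exactly when it lies in the Toeplitz algebra and its Berezin transform tends to zero at infinity. We characterize the sets $E\subset\C^n$ for which it is enough that the Berezin transform tends to zero along $E$. Any bounded set of dimension greater than $n$, repeated along almost any lattice, is such a set, and the exponent $n$ is sharp. For $n=1$ we find the exact critical density for the translates of a bounded set, and the exact critical value of $\alpha$ for every periodic set. At the critical value the answer can depend on $p$.
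\end{abstract}

\section{Introduction and preliminaries}

Let $\alpha>0$ and $1<p<\infty$, let $p'$ be the dual exponent, and let $dv$ be Lebesgue measure on $\C^n$. The space $L^p_\alpha$ is defined by the norm
\[
\|f\|_{\alpha,p}=\left[\Big(\frac{p\alpha}{2\pi}\Big)^n\int_{\C^n}|f(z)|^pe^{-p\alpha|z|^2/2}\,dv(z)\right]^{1/p},
\]
and the Fock space $\Fp$ is its subspace of entire functions. The inner product $\langle\cdot,\cdot\rangle$ of $L^2_\alpha=L^2(d\mu_\alpha)$, where $d\mu_\alpha=(\alpha/\pi)^ne^{-\alpha|z|^2}dv$, identifies the dual of $\Fp$ with $F^{p'}_\alpha$. The orthogonal projection $P_\alpha$ onto $F^2_\alpha$ is also bounded from $L^p_\alpha$ onto $\Fp$ (see \cite{Z}). The Toeplitz algebra $\T$ is the norm closed algebra generated by the operators $P_\alpha M_g$ on $\Fp$, where $M_g$ is multiplication by $g\in L^\infty$.

Write $e_w(z)=e^{\alpha z\cdot\overline w}$ and $k_w=e^{-\alpha|w|^2/2}e_w$. The Berezin transform of a bounded operator $A$ on $\Fp$ is
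\[
\B(A)(z)=\langle Ak_z,k_z\rangle .
\]
Following work of Axler and Zheng \cite{AZ}, Engli\v{s} \cite{E} and Su\'arez \cite{S}, Bauer and Isralowitz \cite[Theorem 1.1]{BI} proved that
\begin{equation}\label{BI}
A\text{ is compact}\iff A\in\T\ \text{ and }\ \B(A)(z)\to0\text{ as }|z|\to\infty .
\end{equation}
This criterion was later proved for localized operators and for more general weights \cite{XZ,IMW}, and versions of it are known for $p\le1$ and $p=\infty$ \cite{HLW,F2}. It was shown in \cite{X,F1} that $\T$ is the closure of the set of Toeplitz operators. All of these criteria ask that $\B(A)$ tend to zero along the whole of $\C^n$.

In this paper we determine how far that requirement can be weakened. Call $E\subset\C^n$ a \emph{testing set} for $\Fp$ if \eqref{BI} remains true when $z$ is restricted to $E$. (For bounded $E$ the restricted condition is void.) We say that sets $E_j$ converge to a closed, possibly empty, set $X$ if $\min(1,\dist(\cdot,E_j))\to\min(1,\dist(\cdot,X))$ locally uniformly. Every sequence of sets has a convergent subsequence. A \emph{limit set} of $E$ is a limit of translates $E-z_j$ with $|z_j|\to\infty$. Our main result is the following, and it reduces to \eqref{BI} when $E=\C^n$.

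\begin{theorem}\label{main}
For $1<p<\infty$ and $E\subset\C^n$ the following are equivalent.
\begin{itemize}
\item[(i)] A bounded operator $A$ on $\Fp$ is compact if and only if $A\in\T$ and $\B(A)(z)\to0$ as $|z|\to\infty$ with $z\in E$.
\item[(ii)] No nonzero operator in $\T$ has a Berezin transform that vanishes on a limit set of $E$.
\end{itemize}
Moreover, there is a number $\alpha_*(E)\in[0,\infty]$, independent of $p$, such that (i) holds for $\alpha<\alpha_*(E)$ and fails for $\alpha>\alpha_*(E)$.
\end{theorem}

Most of our work goes into turning (ii) into sharp geometric conditions. Let $B(z,R)$ be the Euclidean ball, and let $\N(K,\epsilon)$ be the largest number of points of $K$ with mutual distances at least $\epsilon$. The lower Beurling density of $E$ is
\[
D^-(E)=\liminf_{R\to\infty}\ \inf_z\frac{\#(E\cap B(z,R))}{v(B(z,R))} .
\]
A set is \emph{$s$-separated} if its points are at distance at least $s>0$ from one another, and \emph{relatively dense} if it meets every ball of some fixed radius. ``Almost every lattice'' means $g\Z^{2n}$ for Lebesgue almost every $g\in GL_{2n}(\R)$.

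\begin{theorem}\label{geom}
Let $1<p<\infty$ and $\alpha>0$.
\begin{itemize}
\item[(a)] If $K\subset\C^n$ is bounded and $\limsup_{\epsilon\to0}\epsilon^n\N(K,\epsilon)=\infty$, then for almost every lattice $\Lambda$ the set $K+\Lambda$ is a testing set. The exceptional null set can be chosen independent of $\alpha$ and $p$.
\item[(b)] A set $E$ is a testing set if for some $R>0$
\[
\limsup_{\epsilon\to0}\ \epsilon^{2n-1}\liminf_{|z|\to\infty}\N(E\cap B(z,R),\epsilon)=\infty .
\]
\item[(c)] Both exponents are sharp. If $K=\{|z_1|=\dots=|z_n|=r\}$, there is $s>0$ such that $K+\Lambda$ is not a testing set for any $s$-separated $\Lambda$. The set $\{\operatorname{Re}z_1\in\delta\Z\}$ is not a testing set for any $\delta>0$.
\item[(d)] If $n\ge2$ and $K$ is a nonempty relatively open piece of a sphere, then $K+\Lambda$ is a testing set if and only if $\Lambda$ is relatively dense.
\item[(e)] Every testing set has $D^-(E)=\infty$. On the other hand, if $\eta(R)\to\infty$, there is a testing set with $\#(E\cap B(0,R))\le\eta(R)R^{2n}$ for all large $R$.
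\end{itemize}
\end{theorem}

Part (a) applies to every bounded set of Hausdorff dimension greater than $n$, which is half the real dimension of $\C^n$. The set may be as small, and the lattice as sparse, as we please.

When $n=1$, curves have the critical dimension and a critical density appears. Let $K\subset\C=\R^2$ be bounded and nonempty. Suppose that some real polynomial with definite leading homogeneous part vanishes at all but finitely many points of $K$, and take one of least degree. Its leading part is $c\,q_1\cdots q_l$, where the $q_j$ are positive definite quadratic forms of determinant one. Let $\kappa(K)$ be the largest eigenvalue of $q_1+\dots+q_l$, so that $\kappa(K)=0$ for finite $K$. If there is no such polynomial, put $\kappa(K)=\infty$. We use the convention $\infty\cdot0=0$.

\begin{theorem}\label{plane}
Let $K\subset\C$ be bounded and nonempty, and let $\Lambda\subset\C$ be separated. Then
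\[
\alpha_*(K+\Lambda)\le\pi\,\kappa(K)\,D^-(\Lambda).
\]
Equality holds for every $\Lambda$ if $K$ lies on an irreducible algebraic curve of degree at least two. For arbitrary $K$, equality holds for all but countably many rotations $\Lambda$ of any given lattice.
\end{theorem}

For example, an arc of an ellipse with semi-axes $a\ge b$ has $\kappa=a/b$, and an arc of a parabola has $\kappa=\infty$. So circles of a fixed radius centered on $\Lambda$ form a testing set if $D^-(\Lambda)>\alpha/\pi$, and do not if $D^-(\Lambda)<\alpha/\pi$. This is the critical density in the sampling theorem of Seip and Wallst\'en \cite{Se}, although by Theorem \ref{geom}(e) the centers alone never suffice. In Section 7 we also compute $\alpha_*(E)$ for every periodic $E\subset\C$, and we show that for $\alpha=\alpha_*(E)$ the answer can depend on $p$.

We know of no earlier study of testing sets, but we borrow several ideas. Limit operators are used as in \cite{S,BI}. Limits of translates of a set go back to Beurling \cite{Be}, and the dimension count behind Theorem \ref{geom}(e) to Landau \cite{La}. Uniqueness sets for Berezin transforms of finite rank operators occur in phase retrieval, where lattices are known to fail \cite{GL} and certain non-separated sets to succeed \cite{GLR}. Rashkovskii, Ulanovskii and Zlotnikov \cite{RUZ} applied Lelong's area bound and Jensen's formula to complexified curves in order to sample bandlimited functions, and Lemma \ref{area} follows their approach. The codimension one threshold in Theorem \ref{geom}(b) is familiar from observability of the heat equation \cite{BuM,GBMO}. The proof of Theorem \ref{geom}(a) uses interpolation determinants, a tool from transcendence theory \cite{Lau}; see \cite{CP} for related estimates on exponential curves. Weights with poles along a variety, as in Lemma \ref{torus}, are used for interpolation in \cite{OSV}.

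The paper is organized as follows. Section 2 relates Berezin transforms to entire functions of $2n$ variables. Section 3 treats limit operators and limit sets. Section 4 proves a uniqueness theorem for generic lattices, and Section 5 constructs entire functions with prescribed zeros. Theorems \ref{main} and \ref{geom} are proved in Section 6. Section 7 contains the proof of Theorem \ref{plane}, the further results for $n=1$, and the questions that we leave open.

We end this introduction with the one fact about $\T$ that we need besides \eqref{BI}. The operators $C_\alpha(w)f=k_wf(\cdot-w)$ are isometries of $L^p_\alpha$ that commute with $P_\alpha$. Put $A_w=C_\alpha(w)AC_\alpha(-w)$. Then $(A_w)_h=A_{w+h}$ and $\B(A_w)=\B(A)(\cdot-w)$.

\begin{lemma}[Fulsche \cite{F1}; see also {\cite[Theorem 4.1]{F2}}]\label{C1}
A bounded operator $A$ on $\Fp$ belongs to $\T$ if and only if $\|A_h-A\|\to0$ as $h\to0$.
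\end{lemma}

The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Berezin transforms and entire functions of order two}

Put $d=2n$, and identify $\C^n$ with $\R^d\subset\C^d$ by taking real and imaginary parts. We write points of $\C^d$ as $\zeta=x+iy$ with $x,y\in\R^d$, and the dot product is always bilinear. For $\beta>0$, let $\E_\beta$ be the space of entire functions on $\C^d$ with
\[
\|F\|_\beta=\sup_\zeta|F(\zeta)|e^{-2\beta|y|^2}<\infty .
\]
Note that $\E_\beta\E_{\beta'}\subset\E_{\beta+\beta'}$ and that $|e^{-b\zeta\cdot\zeta}|=e^{b|y|^2-b|x|^2}$. We define
\begin{equation}\label{astar}
\alpha_*(E)=\inf\{\beta:\text{some nonzero }F\in\E_\beta\text{ vanishes on a limit set of }E\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{lemma}\label{corr}
(a) If $A$ is bounded on $\Fp$, then $\B(A)$ extends to a function $F_A\in\E_\alpha$ with $\|F_A\|_\alpha\le C\|A\|$, and $F_A=0$ only if $A=0$.

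(b) If $\beta<\alpha$ and $F\in\E_\beta$, then $F=F_A$ for some $A\in\T$.
\end{lemma}

\begin{proof}
For $\zeta=(\zeta',\zeta'')\in\C^n\times\C^n$ put $z=\zeta'+i\zeta''$ and $\overline w=\zeta'-i\zeta''$. Then $|z-w|=2|y|$. The function $F_A(\zeta)=e^{-\alpha z\cdot\overline w}\langle Ae_w,e_z\rangle$ is entire, extends $\B(A)$, and satisfies
\[
|F_A(\zeta)|=|\langle Ak_w,k_z\rangle|\,e^{2\alpha|y|^2}.
\]
Since the $e_w$ span a dense subspace, this proves (a).

For (b), put $G(z,w)=e^{\alpha z\cdot\overline w}F(\zeta)$ and $Af(z)=\int G(z,w)f(w)\,d\mu_\alpha(w)$. We have
\[
|G(z,w)|e^{-\alpha(|z|^2+|w|^2)/2}\le\|F\|_\beta\,e^{-(\alpha-\beta)|z-w|^2/2},
\]
so Young's inequality gives $\|A\|\le C\|F\|_\beta$. The reproducing formula gives $Ae_w=G(\cdot,w)$, that is, $F_A=F$. Now fix $\beta<\beta'<\alpha$. Cauchy's estimates give $\|F(\cdot-h)-F\|_{\beta'}\le C|h|$ for $h\in\R^d$. Hence $\|A_h-A\|\le C|h|$, and Lemma \ref{C1} applies.
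\end{proof}

For $K\subset\R^d$, let $\widehat K$ be the common zero set in $\C^d$ of all entire functions that vanish on $K$. Every analytic subset of $\C^d$ is a common zero set of entire functions, so $\widehat K$ is the smallest analytic set containing $K$. It follows that $\widehat K$ is invariant under conjugation and that each of its irreducible components meets $K$. In particular its isolated points lie in $K$, and it has finitely many components if $K$ is bounded. We refer to \cite{Ch,LG} for analytic sets.

\begin{lemma}\label{entropy}
If $K$ is bounded and $\dim_\C\widehat K\le k$, then $\N(K,\epsilon)=O(\epsilon^{-k})$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The real analytic set $\widehat K\cap\R^d$ has dimension at most $k$, because $\widehat K$ contains the local complexification of each of its real analytic submanifolds. By the uniformization theorem \cite[Theorem 0.1]{BM}, it is the image of a real analytic manifold of the same dimension under a proper analytic map. So $K$ is covered by finitely many Lipschitz images of $[0,1]^k$.
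\end{proof}

\begin{lemma}\label{area}
Let $V\subset\C^d$ be an irreducible analytic hypersurface. Let $\Gamma\subset\R^d$ be relatively dense, and suppose that the sets $V+\gamma$, $\gamma\in\Gamma$, are distinct. If a nonzero $F\in\E_\beta$ vanishes on $V+\Gamma$, then $d=2$ and $V$ is algebraic.
\end{lemma}

\begin{proof}
Let $R^{2d-2}a(R)$ be the $(2d-2)$-dimensional volume of $V\cap\{|\zeta|<R\}$. By Lelong's theorem $a$ is nondecreasing, and by Stoll's theorem \cite{St} it is bounded only if $V$ is algebraic. Jensen's formula shows that the zero set of $F$ has volume $O(R^{2d})$ in $\{|\zeta|<2R\}$. For large $R$ there are at least $cR^d$ points $\gamma\in\Gamma$ with $|\gamma|<R$. Each contributes at least $R^{2d-2}a(R)$ to this volume, and distinct translates intersect in volume zero. Hence $R^{d-2}a(R)$ is bounded.
\end{proof}

\begin{lemma}\label{sep}
If $\Gamma\subset\R^d$ is a finite union of separated sets and $\beta>0$, then some nonzero $F\in\E_\beta$ vanishes on $\Gamma$.
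\end{lemma}

\begin{proof}
By taking products we may assume that $\Gamma$ is separated. Let $\Gamma'=\Gamma\cup\{x_0\}$ with $x_0\notin\Gamma$, and let $\phi$ be the Fourier transform of a test function, with $\phi(0)=1$. For large $M$ the matrix $(\phi(M(\gamma-\gamma')))$ is within $1/2$ of the identity on $\ell^\infty(\Gamma')$. So there are bounded $c_\gamma$ for which $F(\zeta)=\sum_{\gamma\in\Gamma'}c_\gamma\phi(M(\zeta-\gamma))$ is $1$ at $x_0$ and $0$ on $\Gamma$. The Paley--Wiener estimate for $\phi$ gives $|F(\zeta)|\le Ce^{C|y|}$.
\end{proof}

\section{Limit operators and limit sets}

\begin{lemma}\label{limop}
Let $A\in\T$ and $z_j\in\C^n$. Along a subsequence, $\B(A)(\cdot+z_j)$ converges locally uniformly to $\B(A')$ for some $A'\in\T$.
\end{lemma}

\begin{proof}
Since $\Fp$ is separable and reflexive, we may assume that $A_{-z_j}\to A'$ in the weak operator topology. Then $\|A'_h-A'\|\le\|A_h-A\|$, so $A'\in\T$ by Lemma \ref{C1}. The Berezin transforms converge pointwise, and hence locally uniformly by Lemma \ref{corr}(a) and Montel's theorem.
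\end{proof}

The next lemma goes the other way, by placing copies of a given operator near infinity.

\begin{lemma}\label{glue}
Let $A\in\T$. Suppose that the balls $B(z_j,j+1)$, $j\ge1$, are disjoint, and put $\psi_j(z)=\max(0,1-|z-z_j|/j)$. Then there is $S\in\T$ with
\[
\B(S)(z)=\sum_j\psi_j(z)^2\,\B(A)(z-z_j)+o(1)\qquad\text{as }|z|\to\infty .
\]
\end{lemma}

\begin{proof}
Let $S$ be the restriction to $\Fp$ of $P_\alpha\sum_jM_{\psi_j}A_{z_j}P_\alpha M_{\psi_j}$. The sum is block diagonal on $L^p_\alpha$, so $S$ is bounded. The operator $S_h$ is given by the same formula with $\psi_j(\cdot-h)$ and $A_h$ in place of $\psi_j$ and $A$. For $|h|\le1$ its $j$th block still lives on $B(z_j,j+1)$. Therefore $\|S_h-S\|\le C(\|A_h-A\|+|h|\,\|A\|)$, and $S\in\T$.

Put $r_j=(\psi_j-\psi_j(z))k_z$. The error term in the lemma is
\[
\sum_j\Big(\langle A_{z_j}P_\alpha r_j,\psi_jk_z\rangle+\psi_j(z)\langle A_{z_j}k_z,r_j\rangle\Big).
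\]
By H\"older's inequality and the disjointness of the supports, its modulus is at most $C\|A\|$ times $(\sum_j\|r_j\|_{\alpha,p}^p)^{1/p}+(\sum_j\|r_j\|_{\alpha,p'}^{p'})^{1/p'}$. For $t=p$ or $t=p'$,
\[
\sum_j\|r_j\|_{\alpha,t}^t=C\int_{\C^n}\sum_j|\psi_j(z+w)-\psi_j(z)|^t\,e^{-t\alpha|w|^2/2}\,dv(w).
\]
The inner sum has at most two nonzero terms, and the $j$th is at most $\min(1,|w|/j)$. For fixed $w$, the indices of the nonzero terms tend to infinity with $|z|$. Dominated convergence completes the proof.
\end{proof}

\begin{lemma}\label{landau}
If $D^-(E)<\infty$, then $\alpha_*(E)=0$.
\end{lemma}

\begin{proof}
There are cubes $Q_j$ of side $L_j\to\infty$ and $M\ge1$ with $\#(E\cap Q_j)\le(ML_j)^d/2$. Consider the trigonometric polynomials $\sum c_me^{2\pi im\cdot x/L_j}$, where $m\in\Z^d$ and $|m|_\infty\le ML_j$, with the norm $(\sum|c_m|^2)^{1/2}$. They form a space of dimension $\nu_j\ge(ML_j)^d$. Those that vanish on $E\cap Q_j$ form a subspace of dimension at least $\nu_j/2$. Let $H_j$ be its reproducing kernel.

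We have $H_j(x,x)\le\nu_j$, and the mean of $H_j(x,x)$ over $Q_j$ is at least $\nu_j/2$. So $H_j(x,x)\ge\nu_j/4$ on at least a third of $Q_j$. Choose such points $x_j$ with $|x_j|\to\infty$ and $\dist(x_j,\partial Q_j)\to\infty$, and put $f_j=H_j(x_j+\cdot\,,x_j)/\nu_j$. Then $f_j(0)\ge1/4$. By the Cauchy--Schwarz inequality the coefficients of $f_j$ have absolute sum at most $1$, so $|f_j(\zeta)|\le e^{C|y|}$. Along a subsequence, $E-x_j\to X$ and $f_j\to F$ locally uniformly. The function $F$ is nonzero, vanishes on $X$, and lies in every $\E_\beta$.
\end{proof}

If $\Lambda$ is separated, every limit set $\Gamma$ of $\Lambda$ has the same separation constant and satisfies $D^-(\Gamma)\ge D^-(\Lambda)$ and $\Gamma-\Gamma\subset\overline{\Lambda-\Lambda}$. If $K$ is bounded, the limit sets of $K+\Lambda$ are the sets $\overline K+\Gamma$. If $\Lambda$ is any set that is not relatively dense, then $\emptyset$ is a limit set of $K+\Lambda$, and so $\alpha_*(K+\Lambda)=0$.

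\begin{lemma}\label{ergodic}
A separated set $\Lambda$ has a limit set $\Gamma$ such that $R^{-d}\sum_{\gamma\in\Gamma}\delta_{\gamma/R}\to D^-(\Lambda)\,dv$ vaguely as $R\to\infty$.
\end{lemma}

\begin{proof}
Put $D=D^-(\Lambda)$. The sets with the same separation constant as $\Lambda$ form a compact metrizable space on which translations act continuously. Choose balls $B_j$ with radii tending to infinity and $\#(\Lambda\cap B_j)/v(B_j)\to D$. Let $\mathfrak m$ be a weak cluster point of the distributions of $\Lambda-z$, where $z$ is uniformly distributed in $B_j$. Then $\mathfrak m$ is translation invariant and is carried by the limit sets of $\Lambda$. If $\varphi\in C_c(\R^d)$ has integral $1$, the continuous function $\Gamma\mapsto\sum_{\gamma\in\Gamma}\varphi(\gamma)$ has $\mathfrak m$-mean $D$.

By Wiener's pointwise ergodic theorem for averages over balls \cite{W}, the limit of $\#(\Gamma\cap B(0,R))/v(B(0,R))$ exists for $\mathfrak m$-almost every $\Gamma$ and has mean $D$. Choose a limit set $\Gamma$ for which it is at most $D$. Every vague cluster point of the rescaled measures then gives $B(0,r)$ mass at most $Dv(B(0,r))$, for every $r$. It also dominates $D\,dv$, since $D^-(\Gamma)\ge D$. So it equals $D\,dv$.
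\end{proof}

\section{Interpolation determinants and generic lattices}

The aim of this section is the following result.

\begin{proposition}\label{generic}
Let $K\subset\R^d$ and suppose that $k=\dim_\C\widehat K>d/2$. Then for almost every lattice $\Lambda$, no nonzero function in $\bigcup_\beta\E_\beta$ vanishes on $K+\Lambda$.
\end{proposition}

We will show that such a function forces a sequence of determinants to be extremely small. These determinants depend holomorphically on the lattice, and they are not so small at one degenerate lattice.

Near a regular point of dimension $k$, the set $\widehat K$ is a graph over $k$ of the coordinates. So there are a coordinate projection $\Pi:\C^d\to\C^k$ and a compact set $Y\subset\widehat K$ such that $\Pi(Y)$ contains a closed ball $\{|w-a|\le\rho\}$. Let $I_N=\{m\in\Z^d:|m|_\infty\le N\}$ and $\nu_N=\#I_N$.

\begin{lemma}\label{lower}
There are a real $d\times d$ matrix $g_0$ and $\tau<1$ with the following property. For every large $N$ there are points $\zeta_1,\dots,\zeta_{\nu_N}\in Y$ for which
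\[
\Delta_N(g):=\det\big(e^{im\cdot g\zeta_j}\big)_{1\le j\le\nu_N,\ m\in I_N}
\]
satisfies $|\Delta_N(g_0)|\ge\exp(-N^{1+\tau}\nu_N)$.
\end{lemma}

\begin{proof}
Since $k>d/2$, we can fix $d/k-1<\tau_1<\tau_2<\tau<1$. Let $\Theta$ be a $k\times d$ matrix with independent entries, uniformly distributed in $[0,1]$. For $m\in\Z^d\setminus\{0\}$, the probability that $|\Theta m|\le|m|^{-\tau_1}$ is $O(|m|^{-k(1+\tau_1)})$, which is summable. By the Borel--Cantelli lemma we can fix $\Theta$ with $|\Theta m|\ge c|m|^{-\tau_1}$ for all $m\ne0$. The frequencies $\xi_m=\Theta m$, $m\in I_N$, are then $\delta$-separated with $\delta=cN^{-\tau_1}$. Put $g_0=\Theta^T\Pi$, so that $m\cdot g_0\zeta=\xi_m\cdot\Pi\zeta$.

We claim that for large $N$ and all coefficients $c_m$,
\begin{equation}\label{remez}
\max_{\zeta\in Y}\Big|\sum_{m\in I_N}c_me^{im\cdot g_0\zeta}\Big|\ge e^{-N^{1+\tau}}\max_m|c_m| .
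\end{equation}
Assume that $\max|c_m|=|c_{m_0}|=1$, and put $f(w)=\sum c_me^{i\xi_m\cdot w}$. Let $\phi$ be a Schwartz function on $\R^k$ with integral $1$ whose Fourier transform vanishes for $|\xi|\ge1$. Then
\[
c_{m_0}=\int_{\R^k}f(x/\delta)\,e^{-i\xi_{m_0}\cdot x/\delta}\phi(x)\,dx .
\]
Since $|f|\le\nu_N$ on $\R^k$, the region $|x|>N^{\tau_2-\tau_1}$ contributes less than $1/2$ for large $N$. Hence $M(t)=\max_{|w-a|\le t}|f(w)|$ satisfies $M(T)\ge c$ for $T=CN^{\tau_2}$. Trivially $\log M(eT)\le CN^{1+\tau_2}$. As $\log M(t)$ is a convex function of $\log t$,
\[
\log M(\rho)\ge\log M(T)-\log\frac T\rho\cdot\log\frac{M(eT)}{M(T)}\ge-CN^{1+\tau_2}\log N .
\]
This proves \eqref{remez}.

Now order $I_N$ and choose the points one at a time. As a function of $\zeta_j$, the $j$th leading minor is a sum of the kind in \eqref{remez}, and one of its coefficients is the previous leading minor. So $\zeta_j$ can be chosen to lose at most a factor $e^{-N^{1+\tau}}$.
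\end{proof}

\begin{lemma}\label{periodize}
Let $E\subset\R^d$ be invariant under a lattice $\Lambda$, and let $\epsilon>0$. If a nonzero $F\in\E_\beta$ vanishes on $E$, then so does a nonzero $\Lambda$-periodic function in $\E_{\beta+\epsilon}$.
\end{lemma}

\begin{proof}
Choose $\theta\in\R^d$ so that $F_1(\zeta)=F(\zeta)e^{-\epsilon\zeta\cdot\zeta-i\theta\cdot\zeta}$ has nonzero integral over $\R^d$. The function $\sum_{\lambda\in\Lambda}F_1(\zeta+\lambda)$ has nonzero mean and has the required properties.
\end{proof}

\begin{lemma}\label{upper}
Let $g\in GL_d(\R)$, and suppose that a nonzero $F\in\E_\beta$ vanishes on $K+2\pi g^{-1}\Z^d$. Then $|\Delta_{2N}(g)|\le\exp(-cN^{d+2})$ for all large $N$, where $c>0$ does not depend on $N$.
\end{lemma}

\begin{proof}
Lemma \ref{periodize} gives a nonzero function $\Phi(\zeta)=\sum_{m\in\Z^d}a_me^{im\cdot\zeta}$ with $|\Phi(\zeta)|\le Ce^{C|y|^2}$ such that $\Phi(g\zeta)$ vanishes on $K$, and hence on $Y$. Shifting the contour in the formula for $a_m$ gives $|a_m|\le Ce^{-c|m|^2}$. Let $\Phi_N$ be the partial sum over $I_N$. For large $N$ we have $|\Phi_N(g\zeta)|\le e^{-cN^2}$ on $Y$, and $|\Phi_N|\ge c$ on a fixed cube $Q\subset\R^d$.

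Let $h$ be a trigonometric polynomial with spectrum in $I_N$, and let $\|\cdot\|$ denote the $\ell^2$ norm of the coefficients. The Bernstein--Walsh inequality for an arc of the circle, applied in each variable in turn, gives $\max_{\R^d}|h|\le e^{CN}\max_Q|h|$. Hence
\[
\|h\Phi_N\|\ge\nu_{2N}^{-1/2}\max_Q|h\Phi_N|\ge e^{-CN}\|h\| .
\]
It follows that
\[
\max_{\zeta\in Y}|(h\Phi_N)(g\zeta)|\le e^{CN-cN^2}\|h\|\le e^{C'N-cN^2}\|h\Phi_N\| .
\]
The products $h\Phi_N$ have spectrum in $I_{2N}$ and form a space of dimension $\nu_N$. So the matrix that defines $\Delta_{2N}(g)$ has at least $\nu_N$ singular values not exceeding $e^{CN-cN^2}$. All of its singular values are at most $e^{CN}$. Therefore $\log|\Delta_{2N}(g)|\le CN\nu_{2N}-cN^2\nu_N$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
The functions $u_N=N^{-d-2}\log|\Delta_N|$ are plurisubharmonic on the space of complex $d\times d$ matrices. Expanding the determinant gives $u_N(g)\le C(1+|g|)/N$, and Lemma \ref{lower} gives $u_N(g_0)\ge-CN^{\tau-1}$. Hence $u=\sum_{j\ge j_0}u_{2^j}$ is plurisubharmonic for large $j_0$, and $u(g_0)>-\infty$. By Lemma \ref{upper}, $u(g)=-\infty$ whenever the conclusion fails for the lattice $2\pi g^{-1}\Z^d$.

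A plurisubharmonic function that is not identically $-\infty$ is finite at almost every real point. Indeed, polar subsets of $\R\subset\C$ have length zero, and the general case follows by Fubini's theorem and induction on the dimension. This completes the proof.
\end{proof}

\section{Entire functions with prescribed zeros}

We use the H\"ormander--Bombieri theorem \cite[Theorem 4.4.4]{H}: if $\varphi$ is plurisubharmonic on $\C^d$ and $e^{-\varphi}$ is integrable near some point, then there is a nonzero entire function $G$ with
\begin{equation}\label{HB}
\int_{\C^d}|G|^2e^{-\varphi}(1+|\zeta|^2)^{-3d}<\infty .
\end{equation}

\begin{lemma}\label{torus}
Let $K=\{z\in\C^n:|z_1|=\dots=|z_n|=r\}$ and $\beta>0$. There is $s>0$ such that for every $s$-separated set $\Gamma$, some nonzero $F\in\E_\beta$ vanishes on $K+\Gamma$.
\end{lemma}

\begin{proof}
It is enough to find one $\beta$, depending only on $n$, that works for all $r\le1$ with $s=7\sqrt n$. The general case follows by a large dilation. We use the coordinates $z=\zeta'+i\zeta''$ and $\xi=\zeta'-i\zeta''$, in which $\R^d=\{\xi=\overline z\}$. Put
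\[
h=\sum_{j=1}^n|f_j|^2,\qquad f_j=\frac{z_j\xi_j-r^2}{(1+|z_j|^2+|\xi_j|^2)^{1/2}} .
\]
Then $h$ vanishes on $K$. Each $\log|f_j|^2+|z|^2+|\xi|^2$ is plurisubharmonic, and hence so is $\log h+|z|^2+|\xi|^2$. The $f_j$ have bounded first and second derivatives, so the same is true of $h$ on $\{h\le1\}$.

Let $\chi\ge0$ be smooth, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$, and put $\psi=\chi(h)\log h\le0$. By what was just said, $\psi+C_0|\zeta|^2$ is plurisubharmonic for some $C_0=C_0(n)$.

If $h\le1$, then $\min(|z_j|,|\xi_j|)\le3$ for each $j$. So if $\zeta-\gamma$ lies in the support of $\psi$, then $\gamma\in\C^n$ lies in one of $2^n$ polydiscs of radius $3$ determined by $\zeta$. Each of these contains at most one point of $\Gamma$. The supports of the functions $\psi(\cdot-\gamma)$ are therefore locally finite and overlap at most $2^n$ times. Consequently
\[
\varphi(\zeta)=d\Big(\sum_{\gamma\in\Gamma}\psi(\zeta-\gamma)+2^nC_0|\zeta|^2\Big)
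\]
is plurisubharmonic, and it is smooth on a nonempty open set. Let $G$ satisfy \eqref{HB}. Near a point $\zeta_0\in K+\Gamma$ we have $e^{-\varphi}\ge c|\zeta-\zeta_0|^{-2d}$, so $G(\zeta_0)=0$. Since $\psi\le0$, the mean value inequality gives $|G|\le Ce^{b|\zeta|^2}$ with $b=b(n)$. Thus $F=Ge^{-b\zeta\cdot\zeta}\in\E_b$.
\end{proof}

The next lemma shows that when $d=2$, only the large scale distribution of a divisor matters.

\begin{lemma}\label{mult}
Let $\Theta$ be a nonzero entire function on $\C^2$, and let $W$ be a continuous function on $\R^2$ with $W(y)\le2\beta|y|^2+C$. Put $u(\zeta)=\log|\Theta(\zeta)|-W(y)$ and $u_R=R^{-2}u(R\,\cdot)$. Suppose that $\ddb u_R\to0$ in the sense of distributions as $R\to\infty$. Then for every $\beta'>\beta$, some nonzero $F\in\E_{\beta'}$ vanishes on $\{\Theta=0\}$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a radial test function on $\C^2$ with integral $1$ and support in the unit ball, and put $\chi_s=s^{-4}\chi(\cdot/s)$. Fix $0<\delta<1$ and define
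\[
\rho(\zeta)=\delta(1+|\zeta|^2)^{1/2},\qquad\widetilde u(\zeta)=(u*\chi_{\rho(\zeta)})(\zeta).
\]
We claim that $\ddb\widetilde u\to0$ at infinity. The function $\partial_s\chi_s|_{s=1}$ is radial with integral zero, so it equals $\Delta\eta$ for a test function $\eta$. Hence $U_R(\zeta,s)=(u_R*\chi_s)(\zeta)$ satisfies $\partial_sU_R=s(\Delta u_R)*\eta_s$, where $\eta_s=s^{-4}\eta(\cdot/s)$. By hypothesis, $\partial_sU_R$ and $\partial_{\zeta_j}\partial_{\overline\zeta_k}U_R$ therefore tend to zero with all their derivatives, locally uniformly on $\C^2\times(0,\infty)$. Now
\[
R^{-2}\widetilde u(R\zeta)=U_R\big(\zeta,\delta(R^{-2}+|\zeta|^2)^{1/2}\big),
\]
and by the chain rule every term in the Levi form of the right side contains one of those derivatives as a factor. Taking $|\zeta|=1$ proves the claim.

It follows that $\varphi=\delta|\zeta|^2+M\log(1+|\zeta|^2)-\widetilde u$ is plurisubharmonic for large $M$. Let $G$ satisfy \eqref{HB} with the weight $2\varphi$. By subharmonicity, $\log|\Theta|\le\widetilde u+2\beta(|y|+\rho)^2+C$, and so
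\[
\log|\Theta|+\varphi\le2\beta|y|^2+(6\beta+1)\delta|\zeta|^2+M\log(1+|\zeta|^2)+C .
\]
The mean value inequality now gives $|\Theta G|\le C\exp(2\beta|y|^2+b|\zeta|^2)$ with $b=(6\beta+2)\delta$. Thus $F=\Theta Ge^{-b\zeta\cdot\zeta}\in\E_{\beta+b}$, and it remains to take $\delta$ small.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{geom}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). Compact operators have the two properties in (i) by \eqref{BI}. Conversely, let $A\in\T$ and suppose that $\B(A)\to0$ along $E$. If $A$ is not compact, then \eqref{BI} gives points $z_j$ with $|z_j|\to\infty$ and $|\B(A)(z_j)|\ge c$. By Lemma \ref{limop} we may assume that $E-z_j\to X$ and that $\B(A)(\cdot+z_j)\to\B(A')$ locally uniformly, with $A'\in\T$. Then $\B(A')(0)\ne0$. Each $x\in X$ is a limit of points $w_j-z_j$ with $w_j\in E$, so $\B(A')(x)=\lim\B(A)(w_j)=0$. This contradicts (ii).

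Now suppose that (ii) fails. Then $E-z_j\to X$ with $|z_j|\to\infty$, and $\B(A)$ vanishes on $X$ for some nonzero $A\in\T$. For each $R$, the supremum of $|\B(A)|$ over $(E-z_j)\cap B(0,R)$ tends to zero. After passing to a subsequence, we may assume that the balls $B(z_j,j+1)$ are disjoint and that $|\B(A)|\le1/j$ on $(E-z_j)\cap B(0,j)$. The operator $S\in\T$ of Lemma \ref{glue} then satisfies $\B(S)\to0$ along $E$. On the other hand, $\B(S)(z_j+x)\to\B(A)(x)$ for every $x$, and $\B(A)\not\equiv0$. So $S$ is not compact, and (i) fails.

Finally, define $\alpha_*(E)$ by \eqref{astar}. Lemma \ref{corr}(a) shows that (ii) holds if $\alpha<\alpha_*(E)$, and Lemma \ref{corr}(b) shows that it fails if $\alpha>\alpha_*(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
(a) By Lemma \ref{entropy}, $\dim_\C\widehat K>n$. The limit sets of $K+\Lambda$ are translates of $\overline K+\Lambda$. So Proposition \ref{generic} gives $\alpha_*(K+\Lambda)=\infty$ for almost every $\Lambda$.

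(b) Let $X$ be a limit set of $E$, and put $K=X\cap\overline{B(0,R)}$. Limits of $\epsilon$-separated sets are $\epsilon$-separated, so $\N(K,\epsilon)\ge\liminf_{|z|\to\infty}\N(E\cap B(z,R),\epsilon)$. Lemma \ref{entropy} gives $\widehat K=\C^d$, and hence $\alpha_*(E)=\infty$.

(c) For the torus, apply Lemma \ref{torus} with $\beta<\alpha$ to a limit set of $\Lambda$. For the hyperplanes, use the function $\sin(\pi\zeta_1/\delta)$, which lies in every $\E_\beta$.

(d) Necessity was noted in Section 3. For sufficiency we may pass to a separated, relatively dense subset of $\Lambda$, and we may assume that the sphere is $\{|x|=r\}$. An entire function that vanishes on $K$ vanishes on the irreducible quadric $\{\zeta\cdot\zeta=r^2\}$, whose translates are distinct. Limit sets of $\Lambda$ are relatively dense and $d\ge4$, so Lemma \ref{area} gives $\alpha_*(K+\Lambda)=\infty$.

(e) The first statement is Lemma \ref{landau}. For the second, take $E=\bigcup_j(2^{-j}\Z^d\setminus B(0,R_j))$ with $R_j\to\infty$ fast enough. The only limit set of $E$ is $\R^d$.
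\end{proof}

\begin{remark}
If $\alpha<\alpha_*(E)$, then Montel's theorem and the first part of the proof of Theorem \ref{main} show that every $F\in\E_\alpha$ that tends to zero along $E$ tends to zero along $\R^d$. The proof of Lemma \ref{corr}(a) uses only the boundedness of $\langle Ak_w,k_z\rangle$ to place $F_A$ in $\E_\alpha$. So in the criteria of \cite{HLW,F2} on $\Fp$ with $p\le1$ or $p=\infty$, the vanishing of the Berezin transform can also be checked on $E$ alone.
\end{remark}

\section{The case $n=1$ and open problems}

Let $K\subset\C=\R^2$ be bounded and nonempty. If $\widehat K\ne\C^2$, then $\widehat K$ is the union of a finite subset of $K$ and a curve $Z$, possibly empty, with finitely many components. A polynomial vanishes at all but finitely many points of $K$ exactly when it vanishes on $Z$. If $Z$ is algebraic, it is the zero set of a squarefree polynomial $P$, which is unique up to a constant and can be taken real. Factors of a definite form are definite. Hence $\kappa(K)<\infty$ exactly when $Z$ is algebraic and the leading part of $P$ is definite, and then $P$ is the polynomial that defines $\kappa(K)$.

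Call $t\in\R^2\setminus\{0\}$ \emph{resonant} if $Z$ and $Z+t$ have a common component. If $\widehat K=\C^2$, no vector is resonant. We will prove that equality holds in Theorem \ref{plane} whenever $\overline{\Lambda-\Lambda}$ contains no resonant vector.

This covers both cases in the statement. An irreducible algebraic curve that is invariant under a nonzero translation is a line, so in the first case there are no resonant vectors. In general, for components $V,V'$ of $Z$, the set $\{t\in\R^2:V+t=V'\}$ is empty or is a coset of a proper closed subgroup of $\R^2$. So the resonant vectors lie on countably many lines, and all but countably many rotations of a lattice avoid them.

\begin{proof}[Proof of Theorem \ref{plane}]
Put $D=D^-(\Lambda)$ and $\kappa=\kappa(K)$. If $D=0$, then $\Lambda$ is not relatively dense. If $K$ is finite, Lemma \ref{sep} applies. In both cases $\alpha_*(K+\Lambda)=0$, so assume that $D>0$ and that $K$ is infinite.

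\emph{Upper bound.} We may assume that $\kappa<\infty$. Let $P$ have degree $m$ and leading part $P_m=c\,q_1\cdots q_l$, and let $\Gamma$ be given by Lemma \ref{ergodic}. Since $P_m$ is definite, $P(\zeta-\gamma)\ne0$ for real $\gamma$ with $|\gamma|\ge C(1+|\zeta|)$. So the sum over $\gamma\in\Gamma$ of the divisors of $P(\cdot-\gamma)$ is locally finite, and it is the divisor of an entire function $\Theta$. With $P^R=R^{-m}P(R\,\cdot)$,
\[
\ddb\big[R^{-2}\log|\Theta(R\,\cdot)|\big]=R^{-2}\sum_{\gamma\in\Gamma}\ddb\log|P^R(\cdot-\gamma/R)| .
\]
Against a fixed test form, only the terms with $|\gamma|\le CR$ contribute. Also $\log|P^R|\to\log|P_m|$ in $L^1_{\rm loc}$. By the choice of $\Gamma$, the right side therefore converges to
\[
D\int_{\R^2}\ddb\log|P_m(\cdot-t)|\,dv(t).
\]

To compute the contribution of one factor $q=q_j$, make a real linear change of variables of determinant one so that $q=\ell_+\ell_-$ with $\ell_\pm=\zeta_1\pm i\zeta_2$. Lebesgue measure on $\C$ is the Riesz measure of $\frac\pi2|w|^2$. Hence
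\[
\int_{\R^2}\ddb\log|q(\cdot-t)|\,dv(t)=\frac\pi2\,\ddb\big(|\ell_+|^2+|\ell_-|^2\big)=\pi\,\ddb\big(q(x)+q(y)\big)=2\pi\,\ddb q(y),
\]
because $q(x)-q(y)=\operatorname{Re}q(\zeta)$ is pluriharmonic. So Lemma \ref{mult} applies with $W=2\pi D\sum_jq_j\le2\pi\kappa D|y|^2$. For every $\beta>\pi\kappa D$ it gives a nonzero function in $\E_\beta$ that vanishes on $Z+\Gamma$. Multiplying by a function from Lemma \ref{sep} takes care of $(K\setminus Z)+\Gamma$. Thus $\alpha_*(K+\Lambda)\le\pi\kappa D$.

\emph{Lower bound.} Suppose that $\overline{\Lambda-\Lambda}$ contains no resonant vector. Let $\Gamma$ be a limit set of $\Lambda$, and let a nonzero $F\in\E_\beta$ vanish on $K+\Gamma$. Then $\widehat K\ne\C^2$, and $F$ vanishes on the curves $Z+\gamma$, no two of which share a component. By Lemma \ref{area}, $Z$ is algebraic. Let $P$ be its real squarefree equation, with leading part $P_m$. Every product of finitely many $P(\cdot-\gamma)$ with distinct $\gamma\in\Gamma$ is squarefree, and so it divides $F$.

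Choose $x_0\in\R^2$ with $F(x_0)\ne0$ and a unit vector $e\in\R^2$ with $P_m(e)\ne0$. Let $\mathfrak n(R)$ be the number of zeros of $t\mapsto F(x_0+te)$ in $|t|\le R$. The logarithm of the modulus of this function is at most $2\beta(\operatorname{Im}t)^2+C$. So Jensen's formula gives $\int_0^R\mathfrak n(r)\,dr/r\le\beta R^2+C$, and hence
\begin{equation}\label{jensen}
\liminf_{R\to\infty}\mathfrak n(R)/R^2\le2\beta .
\end{equation}

Write $P_m=P_m(e)L_1\cdots L_m$ with complex linear forms satisfying $L_j(e)=1$. Then $P_m(te-\gamma)=P_m(e)\prod_j(t-L_j(\gamma))$. By the continuity of roots, the roots of $t\mapsto P(x_0+te-\gamma)$ are $L_j(\gamma)+o(|\gamma|)$ as $|\gamma|\to\infty$. Since $D^-(\Gamma)\ge D$, it follows that for every $\epsilon>0$
\[
\liminf_{R\to\infty}\frac{\mathfrak n(R)}{R^2}\ge D\sum_{j=1}^m\area\{x\in\R^2:|L_j(x)|+\epsilon|x|<1\}.
\]
Letting $\epsilon\to0$ and using \eqref{jensen}, we get $D\sum_j\area\{|L_j|<1\}\le2\beta$.

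In particular no $L_j$ vanishes at a nonzero real vector. So $P_m=c\,q_1\cdots q_l$ is definite, and every unit vector $e$ is allowed. Each $q_i$ accounts for two of the $L_j$, and for these $|L_j|^2=q_i/q_i(e)$ on $\R^2$. The set $\{q_i<q_i(e)\}$ has area $\pi q_i(e)$. Therefore $\pi D\sum_iq_i(e)\le\beta$ for every $e$, which says that $\pi\kappa D\le\beta$.
\end{proof}

For periodic sets we can dispense with the resonance condition. Let $E\subset\C$ be invariant under a lattice $\Lambda$. If $\widehat E=\C^2$, then $\alpha_*(E)=\infty$. Otherwise $\widehat E$ is the union of a periodic curve $Z$, possibly empty, and finitely many real cosets of $\Lambda$. Let $\Theta$ be an entire function whose divisor is $Z$, with multiplicity one. The measures $\partial_j\overline\partial_k\log|\Theta|$ are periodic. Let $\mu_{jk}$ be the average of their translates over $\R^2/\Lambda$, which depends only on $y$.

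The derivative $\partial_{y_l}\mu_{jk}$ is symmetric in $l,j$ and in $l,k$, so it is symmetric in all three indices. Thus $\mu_{12}-\mu_{21}$ is constant. Conjugation invariance of $Z$ gives $\mu_{jk}(-y)=\mu_{kj}(y)$, so this constant is zero. Hence $\mu_{jk}=\partial_j\overline\partial_k[W_E(y)]$ for an even convex function $W_E$ on $\R^2$, unique up to an additive constant. This is a Ronkin function of $Z$ (compare \cite{R}).

\begin{theorem}\label{periodic}
If $E\subset\C$ is invariant under a lattice and $\widehat E\ne\C^2$, then
\[
\alpha_*(E)=\limsup_{|y|\to\infty}\frac{W_E(y)}{2|y|^2}.
\]
\end{theorem}

\begin{proof}
The limit sets of $E$ are the translates of $\overline E$. If $\beta>\alpha_*(E)$, then Lemma \ref{periodize} gives a nonzero periodic $\Phi\in\E_\beta$ that vanishes on $E$, and hence on $Z$. Let $W_\Phi(y)$ be the mean of $\log|\Phi(x+iy)|$ over $x\in\R^2/\Lambda$. Since $\Theta$ divides $\Phi$, the function $W_\Phi-W_E$ is convex. So
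\[
W_E(y)\le\tfrac12\big(W_\Phi(y)+W_\Phi(-y)\big)+C\le2\beta|y|^2+C .
\]

Conversely, suppose that $W_E(y)\le2\beta|y|^2+C$. Then $\Delta W_E$ has mass $O(R^2)$ on $\{|y|\le R\}$. By periodicity, the positive current $\ddb\log|\Theta|$ has mass $O(R^4)$ on $\{|\zeta|\le R\}$. Put $u=\log|\Theta|-W_E(y)$, and let $\varphi$ be a test function. Then
\[
\langle\partial_j\overline\partial_ku_R,\varphi\rangle=R^{-4}\big\langle\partial_j\overline\partial_k\log|\Theta|,\ \varphi(\cdot/R)-\varphi_R\big\rangle,
\]
where $\varphi_R$ is the average of $\varphi((\cdot+t)/R)$ over $t$ in a period cell. The function $\varphi(\cdot/R)-\varphi_R$ is $O(1/R)$ and is supported in $\{|\zeta|\le CR\}$. So the right side is $O(1/R)$. Lemmas \ref{mult} and \ref{sep} now give $\alpha_*(E)\le\beta$.
\end{proof}

Our last result shows that $p$ cannot be removed from condition (ii) of Theorem \ref{main}. Let $\omega=\sqrt{\pi/\alpha}$, and let $\Lambda=\omega(\Z+i\Z)$ be the square lattice of density $\alpha/\pi$. For an integer $l\ge0$ and $r>0$, put
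\[
\Lambda_l=\Lambda\setminus\{(2^j+k)\omega:j\ge1,\ 0\le k<l\},\qquad E_{l,r}=\{|z|=r\}+\Lambda_l .
\]
By Theorem \ref{plane}, $\alpha_*(E_{l,r})=\alpha$.

\begin{theorem}\label{critical}
The set $E_{l,r}$ is a testing set for $\Fp$ if and only if $(l-2\alpha r^2)\min(p,p')\le2$. In particular, $E_{0,r}$ is always a testing set, while $E_{2,r}$ is one exactly when $\alpha r^2\ge\min(1/p,1/p')$.
\end{theorem}

\begin{proof}
The limit sets of $\Lambda_l$ are the translates of $\Lambda$ and of $\Gamma=\Lambda\setminus\{k\omega:0\le k<l\}$. By Theorem \ref{main}, we must decide whether a nonzero $A\in\T$ can have $\B(A)=0$ on $X=\{|z|=r\}+\Gamma$. Put
\[
s=2\alpha r^2,\qquad a_\lambda=\frac{r^2}{(z-\lambda)\overline{(w-\lambda)}},\qquad\Omega=\{z:\dist(z,\Lambda)\ge\omega/4\}.
\]
Uniformly for $z,w\in\Omega$ we have $\sum_\lambda|a_\lambda|^2\le C$ and
\begin{equation}\label{sum}
\lim_{R\to\infty}\Big(\sum_{\lambda\in\Gamma,\ |\lambda|\le R}a_\lambda-s\log R\Big)=-s\log(1+|z-w|)+O(1).
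\end{equation}
For $|z-w|\le1$, this follows from $a_\lambda=r^2|z-\lambda|^{-2}+O(|z-\lambda|^{-3})$. For $|z-w|>1$, compare the sum with $\alpha r^2/\pi$ times
\[
\int_{|t|\le R}\frac{dv(t)}{(z-t)\overline{(w-t)}}=2\pi\log\frac R{|z-w|}+o(1).
\]
This integral is computed by substituting $t=w+(z-w)t'$ and using polar coordinates. The gradient of the integrand is $O(|t-z|^{-3}+|t-w|^{-3})$, so the lattice cells at distance at least $\omega$ from $z$ and $w$ produce a bounded total error. So do the boundedly many remaining cells.

The Weierstrass function of $\Lambda$ satisfies $|\sigma(z)|e^{-\alpha|z|^2/2}\asymp\dist(z,\Lambda)$ (see \cite[Chapter 1]{Z}). Put $\sigma_0(z)=\sigma(z)/\prod_{0\le k<l}(z-k\omega)$ and
\[
G(z,w)=\sigma_0(z)\overline{\sigma_0(w)}\lim_{R\to\infty}R^s\prod_{\lambda\in\Gamma,\ |\lambda|\le R}(1-a_\lambda).
\]
The limit exists because $\log(1-a_\lambda)=-r^2|\lambda|^{-2}+O(|\lambda|^{-3})$ locally uniformly. The function $G$ is entire in $(z,\overline w)$, and its divisor is the sum of the conics $(z-\lambda)\overline{(w-\lambda)}=r^2$, $\lambda\in\Gamma$.

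We have $\log|1-a|\le-\operatorname{Re}a+|a|^2$ for all $a$, and $\log|1-a|\ge-\operatorname{Re}a-|a|^2$ for $|a|\le1/2$. So \eqref{sum} gives, for $z,w\in\Omega$,
\begin{equation}\label{Gest}
|G(z,w)|e^{-\alpha(|z|^2+|w|^2)/2}\le C\,\frac{(1+|z-w|)^s}{(1+|z|)^l(1+|w|)^l}.
\end{equation}
The reverse inequality, with another constant, holds for $z,w\in\Omega$ with $|z-w|$ large, since then every $|a_\lambda|\le1/2$. The upper bound extends to all $z,w$. To see this, apply the maximum principle to $G(z,w)e^{-\alpha z\overline\lambda}$ on each disc $B(\lambda,\omega/4)$, and then argue in the same way in $w$.

Suppose that $(l-s)\min(p,p')>2$. Then $h(z)=(1+|z|)^{s-l}$ lies in $L^p\cap L^{p'}$, and the right side of \eqref{Gest} is at most $Ch(z)h(w)$. By dominated convergence, the operator $Af(z)=\int G(z,w)f(w)\,d\mu_\alpha(w)$ takes weakly null sequences in $\Fp$ to norm null sequences. So $A$ is compact, and $A\in\T$ by \eqref{BI}. Its Berezin transform $e^{-\alpha|z|^2}G(z,z)$ is nonzero and vanishes on $X$.

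Now suppose that $(l-s)\min(p,p')\le2$, and let $A$ be bounded on $\Fp$ with $\B(A)=0$ on $X$. Replacing $A$ by its adjoint if necessary, we may assume that $(l-s)p\le2$. The function $Ae_w(z)$ is entire in $(z,\overline w)$ and vanishes on each of the conics above. Hence $Ae_w(z)=G(z,w)H(z,w)$ with $H$ entire in $(z,\overline w)$. Fix $w\in\Omega$. Since $Ae_w\in\Fp$, the reverse of \eqref{Gest} gives
\[
\int_\Omega|H(z,w)|^p(1+|z|)^{-2}\,dv(z)<\infty .
\]
By subharmonicity, the integral over each disc $B(\lambda,\omega/4)$ is bounded by a constant times the integral over the annulus $\omega/4\le|z-\lambda|\le\omega/2$. So the integral over $\C$ is finite. The circular means of $|H(\cdot,w)|^p$ are nondecreasing, and therefore $H(\cdot,w)=0$. This holds for all $w\in\Omega$, so $A=0$.
\end{proof}

We finish with two problems that are not settled here. For $n\ge2$ we have found the critical dimension, but not the critical density in that dimension. In particular, we do not know the value of $\alpha_*(K+\Lambda)$ when $K$ is the torus of Theorem \ref{geom}(c) and $\Lambda$ is a generic lattice, nor whether it depends only on the density of $\Lambda$.

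Testing sets can also be defined for the Bergman spaces of the unit ball, starting from the theorem of Su\'arez \cite{S}. Sections 4 and 5 rely on Euclidean translations, and we do not know what replaces Theorems \ref{geom}(a) and \ref{plane} in that setting.

\end{document}
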